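# A short proof of de Suzzoni's kinetic limit for the Wick quintic Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Suzzoni proved that the correlations of a Wick-ordered quintic Schrödinger equation on a large circle obey the expected kinetic formula at dyadic times. At dyadic translates of 1/3, they obey the same formula with a different constant. We give a short, self-contained proof of both theorems. One residue estimate removes all higher-order terms, and one Riemann sum gives the main term. The same proof treats every rational time, under weaker hypotheses.

## 1. Introduction

### 1.1 The model

Let $L\ge1$ be an integer, $\Lambda=L^{-1}\mathbb Z$, and $H^s=H^s(\mathbb R/2\pi L\mathbb Z)$ with $s>1/2$. We write $u=(2\pi L)^{-1/2}\sum_{k\in\Lambda}u_ke^{ikx}$.

Let $(\eta_j)_{j\in\mathbb Z}$ be independent standard real Gaussians, grouped in pairs to form independent standard complex Gaussians $(\gamma_k)_{k\in\Lambda}$. For a finitely supported multi-index $\alpha$, put $\eta^{\diamond\alpha}=\prod_j\mathrm{He}_{\alpha_j}(\eta_j)$, where the $\mathrm{He}_m$ are the monic Hermite polynomials. The Wick product is defined by $\eta^{\diamond\alpha}\diamond\eta^{\diamond\beta}=\eta^{\diamond(\alpha+\beta)}$. The projection $P_N$ keeps the terms of degree $|\alpha|\le N$.

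Fix weights $\kappa_j>0$ with $\sum_j\kappa_j^{-l_0}<1$ for some $l_0\ge1$. The Kondratiev space $\mathcal S_{-1}(H^s)$ consists of the series $\phi=\sum_\alpha\phi_{(\alpha)}\eta^{\diamond\alpha}$ such that $\sum_\alpha\kappa^{-l\alpha}\|\phi_{(\alpha)}\|_{H^s}^2<\infty$ for some $l$.

For $a\in C_c^\infty(\mathbb R)$, the equation of [2] is

$$
i\partial_\tau u_k=k^2u_k+\frac{\varepsilon}{(2\pi L)^2}\sum_{C_L(k)}u_{k_1}\diamond\bar u_{k_2}\diamond u_{k_3}\diamond\bar u_{k_4}\diamond u_{k_5},\qquad u_k(0)=a(k)\gamma_k. \tag{1}
$$

With $\Delta=k^2-k_1^2+k_2^2-k_3^2+k_4^2-k_5^2$, the set $C_L(k)\subset\Lambda^5$ is defined by

$$
k_1-k_2+k_3-k_4+k_5=k,\qquad |k-k_1+k_2-k_3|\ge1/\mu,\qquad|\Delta|\ge1/\nu.
$$

We call the initial datum $a_L$. The parameters $\mu,\nu,\rho$ depend on $L$, and

$$
\varepsilon^{-2}=2\pi L^22^L+\rho. \tag{2}
$$

Fix $f,g\in C_c^\infty(\mathbb R)$ and integers $M\ge N$. Put $\langle u,f\rangle=\int_{\mathbb R}\bar uf$ and $\hat f(k)=\int_{\mathbb R} e^{-ikx}f(x)\,dx$. The quantity of interest is

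$$
R_L(t)=\partial_t\,\mathbb E\big[\langle P_Nu(t\varepsilon^{-2}),f\rangle\,\langle g,P_Mu(t\varepsilon^{-2})\rangle\big].
$$

Set $\Phi=\hat f(k)\overline{\hat g(k)}\prod_{j=1}^5|a(k_j)|^2$. The collision integral is

$$
K=\int_{\mathbb R^6}\delta(k-k_1+k_2-k_3+k_4-k_5)\,\delta(\Delta)\,\Phi
=\int_{\mathbb R^4}\frac{\Phi\;dk\,dk_1\,dk_2\,dk_3}{2\,|k-k_1+k_2-k_3|}. \tag{3}
$$

In the last integral, $k_4$ and $k_5$ are determined by the two conservation laws.

### 1.2 Previous results

De Suzzoni [2, Theorems 1.1 and 1.2] proved that (1) is globally well posed in a Banach algebra of Kondratiev distributions, with a time-dependent weight in the norm [2, Proposition 2.5]. She assumed

$$
\rho,\mu\to\infty,\quad\rho=o(\mu),\quad\rho\mu=o(\nu),\quad\log^2\mu=o(\rho^{1/4}),\quad\nu^{1+\alpha}=o(L^{1/2})\ \text{ for some }\alpha>0. \tag{4}
$$

Under (4), she showed that $R_L(t)\to\frac3{4\pi^4}K$ if $t$ is dyadic, and that $R_L(t)\to\frac1{12\pi^4}K$ if $t-\frac13$ is dyadic. All statement numbers and comparisons refer to the arXiv version of [2].

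I know of no other proof. The related papers [4], on the cubic Wick equation in dimension at least 3, and [7], on a quintic system in dimension at least 2, concern different regimes.

Three points in the printed statement of [2] need care.

* It displays both $\delta(\Delta)$ and a factor $(k-k_1+k_2-k_3)^{-1}$. This factor stands for the Jacobian in (3) and must be counted once, as it is in the function $f_\infty$ in the proof of [2, Proposition 5.3]. The literal reading cannot hold. For even $a$ and real $f=g$, its integrand is odd under reflection of all frequencies, whereas $K>0$ if $a(0)\hat f(0)\ne0$.
* The conditions $N\ge5$ and $t>0$ are implicit. One has $R_L=0$ for $N\le4$, and the limit is odd in $t$.
* The normalization $(2\pi L)^{-2}$ in (1) is the one used in the proofs of [2]. The square is missing from the first definition there.

### 1.3 The theorem and what is new

**Theorem.**

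**(a)** *For each $L$ there are Banach algebras $A\subset\mathcal S_{-1}(H^s)$ and $X\subset C(\mathbb R;\mathcal S_{-1}(H^s))$, under the Wick product, such that $a_L\in A$ and (1) has a unique global solution in $X$. The solution is a Lipschitz function of the datum near $a_L$ in $A$. The same holds with $a_L$ replaced by any $\phi\in\mathcal S_{-1}(H^s)$ with $\phi_{(0)}=0$.*

**(b)** *Assume (2), $M\ge N\ge5$, and*

$$
\rho\to\infty,\qquad\rho=o(\mu),\qquad\rho=o(\nu),\qquad\nu\log^2L=o(L). \tag{5}
$$

*Let $t$ be rational, and let $q$ be the odd part of its reduced denominator. Then (3) converges absolutely, and*

$$
\lim_{L\to\infty}R_L(t)=\frac{\operatorname{sgn}t}{q^2}\cdot\frac{3}{4\pi^4}\,K.
$$

Since (4) implies (5), the cases $q=1$ and $q=3$ contain the two theorems of [2].

The main contribution is the proof. As in [2], we expand in Wiener chaos and show that only degree five survives. The steps that carry the difficulty are replaced as follows.

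| Step | In [2] | Here |
|---|---|---|
| Expansion | Labelled, unlabelled and ordered trees, then pairs of trees (§3) | The Leibniz rule and Cauchy–Schwarz |
| Higher orders | An induction with six resonance cases, then constraint estimates by parity (§§4.1–4.2) | One residue bound and a gcd count |
| Dirac limit | Repeated splitting of singular integrals (Proposition 5.3) | Polar coordinates, in which there is no singularity |
| Dependence on $t$ | Separate proofs for the two classes of times, one using a computer count | One Riemann sum and orthogonality of characters |

Two improvements come at no extra cost. The formula for all rational $t$ confirms the expectation in [2, Remark 1.4] and identifies the constant. Also, (5) includes the range $\nu^{1+\alpha}=o(L)$ suggested in [2, §1.2].

Several tools are standard. Expansions indexed by interaction histories, and resolvent formulas for time integrals, are familiar from kinetic theory [1, 3, 6]. The triangular structure of Wick equations is used in [2, 4]. The coordinates (6) come from applying the usual factorization of the cubic resonance function twice. The key new step is Lemma 1, which bounds the time integrals without classifying resonances.

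## 2. Well-posedness

Fix $L$, and scale the norm of the algebra $H^s$ so that it is submultiplicative. Let $X_l$ be the space of series $u=\sum_{\alpha\ne0}u_{(\alpha)}\eta^{\diamond\alpha}$ with $u_{(\alpha)}\in C(\mathbb R;H^s)$ and

$$
\|u\|_l=\sum_{\alpha\ne0}\kappa^{-l\alpha}\sup_{\tau\in\mathbb R}\,(1+|\tau|)^{-(|\alpha|-1)/4}\|u_{(\alpha)}(\tau)\|_{H^s}<\infty.
$$

Let $A_l$ be its subspace of time-independent series. These are $\ell^1$ spaces with submultiplicative weights, so they are Banach algebras under $\diamond$. Clearly $A_l\subset\mathcal S_{-1}(H^s)$. Since $\inf_j\kappa_j>1$, an element of $X_l$ is, on each bounded time interval, a continuous function with values in some $A_{l'}$.

Let $\phi\in\mathcal S_{-1}(H^s)$ with $\phi_{(0)}=0$. We have $\sum_\alpha\kappa^{-l_0\alpha}=\prod_j(1-\kappa_j^{-l_0})^{-1}<\infty$, so Cauchy–Schwarz gives $\phi\in A_l$ for large $l$. By dominated convergence, $\|\phi\|_l\to0$ as $l\to\infty$.

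The quintic sum in (1) defines a bounded real-multilinear map on $H^s$. Indeed, taking moduli of Fourier coefficients and dropping the cutoffs bounds it by a product of five $H^s$ functions. Write (1) in Duhamel form,

$$
u=e^{i\tau\partial_x^2}\phi+\mathcal D(u,u,u,u,u).
$$

The time integral costs a factor $|\tau|$. The weight absorbs it, because

$$
1+\sum_{i=1}^5\frac{|\alpha^i|-1}4=\frac{|\alpha^1+\dots+\alpha^5|-1}4.
$$

Thus $\mathcal D$ is bounded on $X_l$, uniformly in $l$. For large $l$ the free term, of norm $\|\phi\|_l$, is small. The contraction principle then gives a solution in $X_l$, with Lipschitz dependence on the datum.

The degree-$d$ part of $\mathcal D(u,\dots,u)$ involves only the parts of $u$ of degree at most $d-4$. Uniqueness follows by induction on $d$. This proves (a), with $A=A_l$ and $X=X_l$. ∎

For the datum $a_L$, the same induction shows that each degree involves only finitely many modes and Gaussians. The computations below therefore involve only finite sums in each degree.

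## 3. The expansion

From now on $L$ is large, so that $1\le\rho\le\nu\le L$. Implicit constants may depend on $a,f,g,t$ and the order $n$, but not on $L$ or $k$.

Parametrize the solutions of $k_1-k_2+k_3-k_4+k_5=k$ by $\xi=(x,y,z,w)$:

$$
(k_1,\dots,k_5)=(k-x,\ \ k-x-y,\ \ k-y-z,\ \ k-y-z-w,\ \ k-y-w). \tag{6}
$$

The map $(k,\xi)\mapsto(k,k_1,\dots,k_4)$ is triangular and unimodular. Direct calculation gives

$$
\Delta=\Delta(\xi)=2(xy+zw),\qquad k-k_1+k_2-k_3=k_5-k_4=z.
$$

So $C_L(k)$ corresponds to a set that does not depend on $k$:

$$
\Gamma=\{\xi\in\Lambda^4:\ |z|\ge1/\mu,\ |\Delta(\xi)|\ge1/\nu\}.
$$

Put $v_k=e^{ik^2\tau}u_k$. For a word $\mathbf k=(k_1,\dots,k_d)\in\Lambda^d$ of odd length, set

$$
V_{\mathbf k}=v_{k_1}\diamond\bar v_{k_2}\diamond v_{k_3}\diamond\dots\diamond v_{k_d},
$$

with conjugates in the even positions. Let $S_{j,\xi}\mathbf k$ be the word obtained by replacing the $j$-th letter, say $k$, by the five letters (6). With $\iota_j=(-1)^{j-1}$, equation (1) and the Leibniz rule give the linear system

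$$
\partial_\tau V_{\mathbf k}=\frac{-i\varepsilon}{(2\pi L)^2}\sum_{j=1}^d\sum_{\xi\in\Gamma}\iota_j\,e^{i\iota_j\Delta(\xi)\tau}\,V_{S_{j,\xi}\mathbf k}.
$$

Integrate and iterate, starting from the one-letter word $(k)$. The variable $V_{\mathbf k}(0)$ has degree exactly $d$, and $V_{\mathbf k}(\tau)$ has no part of degree below $d$. Hence the iteration terminates in each degree. We get $v_k=\sum_{n\ge0}\varepsilon^nv_{n,k}$, where $v_{n,k}$ has degree $4n+1$ and

$$
v_{n,k}(\tau)=\frac{(-i)^n}{(2\pi L)^{2n}}\sum_{\mathbf j}\iota_{j_1}\cdots\iota_{j_n}\sum_{\xi_1,\dots,\xi_n\in\Gamma}G_n(\tau;\omega)\,V_{\mathbf k}(0). \tag{7}
$$

Here $\mathbf j$ runs over the $O(1)$ sequences with $1\le j_r\le4r-3$, and

$$
\mathbf k=S_{j_n,\xi_n}\cdots S_{j_1,\xi_1}(k),\qquad\omega_r=\iota_{j_r}\Delta(\xi_r).
$$

The time integrals are defined by $G_0=1$ and

$$
G_n(\tau;\omega_1,\dots,\omega_n)=\int_0^\tau e^{i\omega_1\tau'}G_{n-1}(\tau';\omega_2,\dots,\omega_n)\,d\tau'. \tag{8}
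$$

We need one probabilistic fact, Wick's formula [5, Theorem 3.9]. For centered jointly Gaussian variables, which may be complex by multilinearity,

$$
\mathbb E\big[(Y_1\diamond\dots\diamond Y_d)(Z_1\diamond\dots\diamond Z_{d'})\big]=\mathbf 1_{d=d'}\sum_{\sigma\in\mathfrak S_d}\prod_{i}\mathbb E[Y_iZ_{\sigma(i)}].
$$

Let $\mathfrak P_d\subset\mathfrak S_d$ be the group of permutations preserving the parity of positions. Since $\mathbb E[\gamma_k\gamma_{k'}]=0$ and $\mathbb E[\bar\gamma_k\gamma_{k'}]=\mathbf 1_{k=k'}$, we obtain

$$
\mathbb E\big[\overline{V_{\mathbf k}(0)}\,V_{\mathbf k'}(0)\big]=\#\{\sigma\in\mathfrak P_d:\mathbf k'=\sigma\mathbf k\}\prod_{j=1}^d|a(k_j)|^2. \tag{9}
$$

By Cauchy–Schwarz, applied for each $\sigma$, any coefficients $c_{\mathbf k}$ satisfy

$$
\mathbb E\Big|\sum_{\mathbf k\in\Lambda^d}c_{\mathbf k}V_{\mathbf k}(0)\Big|^2\le d!\sum_{\mathbf k\in\Lambda^d}|c_{\mathbf k}|^2\prod_{j=1}^d|a(k_j)|^2. \tag{10}
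$$

Every word in (7) has alternating sum $k$, and $\mathfrak P_d$ preserves alternating sums. By (9), the variables $v_{n,k}$ are therefore orthogonal for distinct pairs $(n,k)$. Since $v_{0,k}$ is constant in time,

$$
R_L(t)=\sum_{1\le n\le(N-1)/4}I_n,\qquad
I_n=\frac{\varepsilon^{2n-2}}{2\pi L}\sum_{k\in\Lambda}\hat f(k)\overline{\hat g(k)}\;\partial_\tau\mathbb E|v_{n,k}|^2\Big|_{\tau=t\varepsilon^{-2}}. \tag{11}
$$

## 4. The terms with $n\ge2$ vanish

Let $\Omega=\{\omega\in L^{-2}\mathbb Z:|\omega|\ge1/\nu\}$. All the $\omega_r$ in (7) belong to $\Omega$.

**Lemma 1.** *For $n\ge1$ and $\tau=t\varepsilon^{-2}$,*

$$
\sum_{\omega\in\Omega^n}|G_n(\tau;\omega)|^2\lesssim\varepsilon^{-4\lfloor n/2\rfloor}(L^2\nu)^{\lceil n/2\rceil}.
$$

*Proof.* Put $\lambda_0=0$ and $\lambda_j=\omega_1+\dots+\omega_j$. By (8), $G_n$ is an exponential polynomial in $\tau$ with Laplace transform $\prod_{j=0}^n(\zeta-i\lambda_j)^{-1}$. For every real $\tau$, it is thus the sum of the residues of

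$$
e^{\zeta\tau}\prod_{j=0}^n(\zeta-i\lambda_j)^{-1}.
$$

For a pole $i\lambda$, let $D_j=\lambda_j-\lambda\in L^{-2}\mathbb Z$ and $J=\{j:D_j=0\}$. Integrate over the circle of radius $\varepsilon^2\le\frac12L^{-2}$ around this pole. On that circle $|e^{\zeta\tau}|\le e^{|t|}$, and $|\zeta-i\lambda_j|\ge|D_j|/2$ for $j\notin J$. Hence

$$
|\mathrm{Res}|^2\lesssim\varepsilon^{-4(|J|-1)}\prod_{j\notin J}D_j^{-2}. \tag{12}
$$

It suffices to fix $J\subset\{0,\dots,n\}$ and sum (12) over those $\omega$ that have a pole with this set $J$. The numbers $(D_j)_{j\notin J}$ determine $\omega$, because $\omega_j=D_j-D_{j-1}$. We may therefore sum over them independently, using

$$
\sum_{D\in L^{-2}\mathbb Z\setminus\{0\}}D^{-2}\lesssim L^4,\qquad\sum_{D\in\Omega}D^{-2}\lesssim L^2\nu.
$$

No $\omega_j$ is zero, so $J$ contains no two consecutive integers. Thus $|J|\le\lfloor n/2\rfloor+1$.

If equality holds, every $j\notin J$ has a neighbour in $J$. Otherwise $J\cup\{j\}$ would be a larger set with no two consecutive integers. So each $D_j$ with $j\notin J$ equals $\omega_j$ or $-\omega_{j+1}$, and lies in $\Omega$. There are $\lceil n/2\rceil$ such indices, which gives the stated bound.

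If $|J|\le\lfloor n/2\rfloor$, the sum is $O(\varepsilon^{-4\lfloor n/2\rfloor}\,\varepsilon^4L^{4n})$. This is smaller, since $\varepsilon^2\le2^{-L}$. ∎

**Lemma 2.** *For $B\ge2$, uniformly in $m$, the equation $XY+ZW=m$ has $O(B^2\log B)$ integer solutions in $[-B,B]^4$ with $Z\ne0$.*

*Proof.* Write $(X,Z)=r(X',Z')$ with $r\ge1$ and $\gcd(X',Z')=1$. Let $\ell=\max(|X'|,|Z'|)\le B$. Given $\ell$, there are at most $8\ell$ choices of $(X',Z')$ and $B/\ell$ choices of $r$. Any two solutions $(Y,W)$ then differ by a multiple of $(Z',-X')$, so there are at most $3B/\ell$ of them. The total is at most $24B^2\sum_{\ell\le B}1/\ell$. ∎

Now fix $\mathbf j$ in (7). The final word $\mathbf k$ determines $k,\xi_1,\dots,\xi_n$ linearly, because the five letters (6) determine both the letter they replace and $\xi$. So no word occurs twice. Moreover, $V_{\mathbf k}(0)=0$ unless $k$ and all the $\xi_r$ are $O(1)$.

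By Lemma 2, each value of $\omega_r$ comes from $O(L^2\log L)$ such points $\xi_r$. At $\tau=t\varepsilon^{-2}$, inequality (10) and Lemma 1 give

$$
\mathbb E|v_{n,k}|^2\lesssim\Big(\frac{L^2\log L}{L^4}\Big)^n\sum_{\omega\in\Omega^n}|G_n|^2\lesssim b_n,
\qquad b_n:=\frac{(\log L)^n\,\nu^{\lceil n/2\rceil}}{(\varepsilon^2L)^{2\lfloor n/2\rfloor}}.
$$

By (8), $|\partial_\tau G_n|=|G_{n-1}(\tau;\omega_2,\dots,\omega_n)|$. Since $\xi_1$ takes $O(L^4)$ values, the same argument gives $\mathbb E|\partial_\tau v_{n,k}|^2\lesssim b_{n-1}$.

Only $O(L)$ values of $k$ contribute to (11). Cauchy–Schwarz and (5) therefore yield, for $n\ge2$,

$$
|I_n|\lesssim\varepsilon^{2n-2}\sqrt{b_nb_{n-1}}\le L\Big(\frac{\sqrt\nu\,\log L}{L}\Big)^n\le\frac{\nu\log^2L}{L}\longrightarrow0. \tag{13}
$$

## 5. The term $n=1$

Using (6), regard $\Phi$ as a smooth compactly supported function of $(k,\xi)\in\mathbb R^5$.

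### 5.1 The collision integral

**Lemma 3.** *For each $\Psi\in C_c^1(\mathbb R^5)$ there is a bounded, continuous, compactly supported function $h$ such that*

$$
\int_{\mathbb R^5}\Psi\,F(\Delta)\,dk\,d\xi=\int_{\mathbb R}h(\omega)F(\omega)\,d\omega
$$

*for all bounded Borel functions $F$. It satisfies $|h(\omega)-h(0)|\lesssim|\omega|^{1/2}$, and*

$$
h(0)=\int_{\mathbb R^4}\Psi\Big(k,x,y,z,-\frac{xy}z\Big)\frac{dk\,dx\,dy\,dz}{2|z|},
$$

*where the integral converges absolutely.*

*Proof.* Use the coordinates

$$
(x,z)=r(\cos\theta,\sin\theta),\qquad(y,w)=\frac\omega{2r}(\cos\theta,\sin\theta)+b\,(-\sin\theta,\cos\theta).
$$

Then $\Delta=\omega$ and $d\xi=\frac12\,dr\,d\theta\,db\,d\omega$. So we may take

$$
h(\omega)=\frac12\int\Psi\;dk\,dr\,d\theta\,db.
$$

The integrand is bounded, and all the variables are bounded on its support. Changing $\omega$ to $\omega'$ moves $\xi$ by $|\omega-\omega'|/(2r)$. Hence

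$$
|h(\omega)-h(\omega')|\lesssim\int_0^C\min\Big(1,\frac{|\omega-\omega'|}r\Big)\,dr\lesssim|\omega-\omega'|^{1/2}.
$$

At $\omega=0$ we have $y=-bz/r$ and $w=-xy/z$, so $dr\,d\theta\,db=dx\,dy\,dz/|z|$. This gives the formula for $h(0)$. The same change of variables applied to $|\Psi|$ gives absolute convergence. ∎

Thus $h(0)$ is $\int\delta(\Delta)\Psi$, in the usual sense of a limit over approximate identities. From now on $h$ is the function associated with $\Psi=\Phi$. Then $h(0)=K$, and (3) converges absolutely.

### 5.2 From the sum to an integral

The twelve permutations in $\mathfrak P_5$ preserve $\Delta$, and $\partial_\tau|G_1(\tau;\Delta)|^2=2\sin(\tau\Delta)/\Delta$. So (7), (9) and (11) give the exact formula

$$
I_1=\frac2{(2\pi L)^5}\sum_{\substack{(k,\xi)\in\Lambda^5\\|\Delta|\ge1/\nu}}c(\xi)\,\Phi(k,\xi)\,\frac{\sin(t\varepsilon^{-2}\Delta)}\Delta, \tag{14}
$$

where

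$$
c(\xi)=\mathbf 1_{|z|\ge1/\mu}\cdot\#\{\sigma\in\mathfrak P_5:|k_{\sigma(5)}-k_{\sigma(4)}|\ge1/\mu\}.
$$

By (6), each $k_{\sigma(5)}-k_{\sigma(4)}$ is a nonzero linear form in $\xi$. In what follows we use only that $\Phi\in C_c^1$. By linearity, we may assume that $\Phi$ is real.

Put $T=t\rho$. For large $L$ we have $2^{L+1}t=p/q$, with $p=p(L)$ an integer coprime to $q$. Writing $L\xi=(X,Y,Z,W)\in\mathbb Z^4$, relation (2) gives

$$
e^{it\varepsilon^{-2}\Delta}=e^{2\pi ip(XY+ZW)/q}\,e^{iT\Delta}.
$$

The first factor is constant on each coset of $q\Lambda^5$ in $\Lambda^5$. Its mean over these cosets is

$$
\Big(q^{-2}\sum_{X,Y\bmod q}e^{2\pi ipXY/q}\Big)^2=q^{-2}, \tag{15}
$$

because the sum over $Y$ vanishes unless $X\equiv0$.

Choose a constant $C\ge1$ bounding $|\Delta|$ on $\operatorname{supp}\Phi$. On each coset we must sum the function

$$
Q=c\,\Phi\,\psi(\Delta),\qquad\psi(\omega)=\mathbf 1_{1/\nu\le|\omega|\le C}\,\frac{e^{iT\omega}}\omega.
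$$

The supremum and total variation of $\psi$ are $O(\nu+|T|\log\nu)=O(\nu\log L)$. On any line parallel to a coordinate axis, $\Delta$ is affine, while $c$ and $\Phi$ have supremum and variation $O(1)$. So $Q$ has variation $O(\nu\log L)$ on every such line.

A one-dimensional Riemann sum differs from the integral by at most the mesh times the total variation, as one sees by comparing them cell by cell. Apply this to the five variables in turn. Since $Q$ is supported in a fixed cube, every coset satisfies

$$
\Big(\frac qL\Big)^5\sum_{\text{coset}}Q=\int_{\mathbb R^5}Q+O\Big(\frac{\nu\log L}L\Big).
$$

Sum over the cosets using (15), and take imaginary parts. Then (14) becomes

$$
I_1=\frac{2}{(2\pi)^5q^2}\int_{|\Delta|\ge1/\nu}c\,\Phi\,\frac{\sin(T\Delta)}\Delta\,dk\,d\xi+o(1). \tag{16}
$$

### 5.3 The limit

Within $\operatorname{supp}\Phi$, the set where $c\ne12$ lies in finitely many slabs, of total measure $O(1/\mu)$. The set where $|\Delta|<1/\nu$ has measure $O(1/\nu)$, by Lemma 3 applied to a nonnegative bump function equal to 1 on $\operatorname{supp}\Phi$.

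Since $|\sin(T\Delta)/\Delta|\le|t|\rho$, replacing $c$ by 12 and dropping the cutoff in (16) costs $O(\rho/\mu+\rho/\nu)=o(1)$. By Lemma 3,

$$
I_1=\frac{24}{(2\pi)^5q^2}\int_{-C}^{C}h(\omega)\,\frac{\sin(t\rho\,\omega)}\omega\,d\omega+o(1).
$$

The function $(h(\omega)-h(0))/\omega$ is integrable on $[-C,C]$, so its contribution tends to zero by the Riemann–Lebesgue lemma. Also $\int_{-C}^C\sin(t\rho\,\omega)\,d\omega/\omega\to\pi\operatorname{sgn}t$. Hence

$$
I_1\longrightarrow\frac{24\pi\operatorname{sgn}t}{(2\pi)^5q^2}\,h(0)=\frac{\operatorname{sgn}t}{q^2}\cdot\frac3{4\pi^4}\,K.
$$

Together with (11) and (13), this proves part (b) of the theorem. ∎
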